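# A short proof of the variance bounds for random disc-polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fodor and Vígh proved that the area and the number of vertices of a random disc-polygon spanned by $n$ points in a smooth convex disc have variances $O(n^{-5/3})$ and $O(n^{1/3})$. We give a short proof that uses no integral geometry and no enumeration of edges. In a suitable metric, every empty disc-cap lies in one of $O(n^{1/3})$ random balls. The area bound then follows from the triangle inequality and the Efron–Stein inequality, and one covariance estimate gives the vertex bound. The proof works in every dimension.

## 1. Introduction

Let $K\subset\mathbb R^2$ be a convex disc with $C^2_+$ boundary, that is, a $C^2$ boundary of positive curvature. Let $\rho$ and $R$ be its smallest and largest radii of curvature, and fix $r\ge R$. An *$r$-disc* is a closed circular disc of radius $r$. For $Y\subset K$, the *$r$-hull* $[Y]$ is the intersection of all $r$-discs containing $Y$.

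Let $x_1,x_2,\dots$ be independent uniform points of $K$. The random disc-polygon $K_n=[x_1,\dots,x_n]$ has area $A(K_n)$ and $N_n$ vertices. We write $f\ll g$ if $f\le Cg$ with $C$ depending only on $K$ and $r$, and $f\asymp g$ if $f\ll g\ll f$.

**Theorem 1** (Fodor and Vígh [10, Theorem 3]). *If $r>R$, then*
$$\operatorname{Var}A(K_n)\ll n^{-5/3}\qquad\text{and}\qquad \operatorname{Var}N_n\ll n^{1/3}.$$

### Previous work

For ordinary convex hulls, the corresponding bounds in all dimensions are due to Reitzner [12]. For disc-polygons, Fodor, Kevei and Vígh [8] found the asymptotics of the expectations. Fodor, Grünfelder and Vígh [7] showed that both orders in Theorem 1 are sharp.

The only proof of Theorem 1 that I know of is the original one, which adapts Reitzner's argument. It applies the Efron–Stein inequality to each of the two functionals and sums over pairs of edges visible from a new point, according to the number of endpoints they share. It then needs:

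- Reitzner's lemma on intersecting caps;
- the disc-cap asymptotics and the integral-geometric change of variables from [8];
- two truncations and an estimate of beta integrals.

Fodor and Papvári [9] later bounded the area increments by means of floating bodies. With the Efron–Stein inequality, their estimate gives the area bound only up to a factor $(\log n)^{8/3}$.

### What is new

The contribution is the proof of Theorem 1 in Sections 2–4. It uses none of the items listed above, and it replaces the sum over pairs of edges by the tail bound for the distance from a fixed point to the sample. The only theorems it quotes are the following two, both of which are also used in [10]. Here $B(w,s)$ is the closed disc with centre $w$ and radius $s$, and $u_p$ is the outer unit normal at $p\in\partial K$.

**Blaschke's rolling theorem** [13, Section 3.2]. For every $p\in\partial K$,
$$B(p-\rho u_p,\rho)\subset K\subset B(p-Ru_p,R). \tag{1}$$

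**The Efron–Stein inequality** [6]. If $F=F(x_1,\dots,x_{n+1})$ is symmetric, $G=G(x_1,\dots,x_n)$, and both are square integrable, then
$$\operatorname{Var}F\le(n+1)\,\mathbb E(F-G)^2. \tag{2}$$

Sections 5 and 6 are supplements. Section 5 reproves the companion result [10, Theorem 4], in which $K$ is itself an $r$-disc. Section 6 extends Theorem 1 to all dimensions, assuming only (1). I have not found this extension in the literature.

### Sources of ideas

The use of (2) for random hulls is due to Reitzner [12]. Lemma 1(b) is a global form of the comparison between disc-caps and ordinary caps in [10, Claim 1]. A metric similar to ours was used for ordinary convex hulls by Lachièze-Rey, Schulte and Yukich [11]. Coverings by regions of measure about $1/n$ go back to Bárány and Larman [2]. Lemma 3 is the argument behind the identities of Efron [5] and Buchta [4], which Bakó-Szabó, Besau and Fodor [1] extended to $r$-hulls. All three lemmas are proved below.

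### Notation

Let $\mu$ be the uniform probability measure on $K$, and put $V_n=\mu(K_n)$. By (1), $K$ is the intersection of the $r$-discs $B(p-ru_p,r)$, so $K_n\subset K$ and $A(K_n)=A(K)V_n$. In Sections 2 and 3 we assume $r>R$.

## 2. A metric adapted to caps

Let $\tau(y)$ be the distance from $y\in K$ to $\partial K$. Define a metric on $K$, and its balls, by
$$D(x,y)=|x-y|+\bigl|\sqrt{\tau(x)}-\sqrt{\tau(y)}\bigr|,\qquad U(p,t)=\{y\in K:D(p,y)\le t\}.$$
On $\partial K$ this is the Euclidean distance. Let $\Delta$ be the $D$-diameter of $K$.

**Lemma 1.**

(a) *For $p\in\partial K$, we have $\mu(U(p,t))\ll t^3$ for all $t>0$, and $\mu(U(p,t))\gg t^3$ for $0<t\le\Delta$.*

(b) *There is a constant $\lambda\ge1$ such that, for every $r$-disc $B$ not containing $K$, some $p\in\partial K$ satisfies*
$$D(p,y)\le\lambda D(p,z)\qquad\text{for all } y\in K\setminus B,\ z\in K\cap B.$$

*Proof.* For $p\in\partial K$, let $h(y)=\langle p-y,u_p\rangle$ be the depth of $y$ below the tangent line at $p$. Expanding the squares in (1) gives
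$$|y-p|^2\le2R\,h(y)\quad(y\in K),\qquad |q-p|^2\ge2\rho\,h(q)\quad(q\in\partial K). \tag{3}$$
Clearly $\tau(y)\le h(y)$. If $q$ is a boundary point nearest to $y$, then $|q-p|\le2|y-p|$, so
$$h(y)\le h(q)+\tau(y)\le\tfrac2\rho|y-p|^2+\tau(y).$$
Together these inequalities show that
$$h(y)\asymp|y-p|^2+\tau(y)\asymp D(p,y)^2\qquad(y\in K). \tag{4}$$

(a) By (3), the cap $\{y\in K:h(y)\le s\}$ lies in a rectangle with sides $s$ and $2\sqrt{2Rs}$. For $s\le\rho$ it contains, by (1), a triangle with height $s$ and base $2\sqrt{\rho s}$. By (4), this gives the upper bound for all $t$ and the lower bound for small $t$. The lower bound extends to $t\le\Delta$ by monotonicity.

(b) Let $w$ be the centre of $B$, let $p$ be a point of $K$ farthest from $w$, and put $\ell=|p-w|>r$. Then $p\in\partial K$ and $w=p-\ell u_p$, so for every $y$,
$$\ell^2-|y-w|^2=2\ell\,h(y)-|y-p|^2.$$
For $y\in K\setminus B$ and $z\in K\cap B$, this identity and (3) give
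$$2(\ell-R)\,h(y)\le\ell^2-|y-w|^2\le\ell^2-|z-w|^2\le2\ell\,h(z).$$
Hence $h(y)\le\frac r{r-R}\,h(z)$, and (4) finishes the proof. ∎

## 3. The area

**Lemma 2.** *We have $\mathbb E(1-V_n)\ll n^{-2/3}$ and $\operatorname{Var}V_n\ll n^{-5/3}$.*

*Proof.* Put $\varepsilon=n^{-1/3}$. Fix $p_1,\dots,p_m\in\partial K$, with $m\ll n^{1/3}$, such that every boundary point is within distance $\varepsilon$ of one of them. Define
$$Z_j=\min_{i\le n}D(p_j,x_i),\qquad a_j=\lambda(Z_j+2\varepsilon),\qquad U_j=U(p_j,a_j).$$
By Lemma 1(a) there is a constant $c>0$ such that
$$\mathbb P(Z_j>t)=\bigl(1-\mu(U(p_j,t))\bigr)^n\le e^{-c(t/\varepsilon)^3}.$$
This holds for all $t>0$, since the left side vanishes for $t>\Delta$. Each moment of $Z_j/\varepsilon$ is therefore bounded uniformly in $n$ and $j$. In particular,
$$\mathbb E\,a_j^3\ll n^{-1},\qquad \mathbb E\,a_j^9\ll n^{-3}. \tag{5}$$

The balls $U_j$ have the following property.

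$(*)$ *If an $r$-disc $B$ contains $x_1,\dots,x_n$, then $K\setminus B\subset U_j$ for some $j$.*

To see this, we may assume $K\not\subset B$. Take $p$ from Lemma 1(b), a point $p_j$ within $\varepsilon$ of $p$, and a sample point $x_i$ attaining $Z_j$. Every $y\in K\setminus B$ satisfies
$$D(p_j,y)\le\varepsilon+\lambda D(p,x_i)\le\varepsilon+\lambda(\varepsilon+Z_j)\le a_j,$$
which proves $(*)$.

By $(*)$, the balls $U_j$ cover $K\setminus K_n$. Lemma 1(a) and (5) give
$$\mathbb E(1-V_n)\ll\sum_j\mathbb E\,a_j^3\ll m/n\ll n^{-2/3}.$$

Now add the point $x=x_{n+1}$. If $y\in K_{n+1}\setminus K_n$, then some $r$-disc contains $x_1,\dots,x_n$ but not $y$. This disc also misses $x$, since otherwise it would contain $K_{n+1}$. By $(*)$, the points $x$ and $y$ lie in a common ball $U_k$. Let $U_j$ have the largest radius among those of $U_1,\dots,U_m$ that contain $x$. This choice does not depend on $y$, and
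$$D(p_j,y)\le D(p_j,x)+D(x,p_k)+D(p_k,y)\le a_j+2a_k\le3a_j.$$
So either $K_{n+1}=K_n$, or $K_{n+1}\setminus K_n\subset U(p_j,3a_j)$ for some $j$ with $x\in U_j$. By Lemma 1(a),
$$(V_{n+1}-V_n)^2\ll\sum_j a_j^6\,\mathbf 1\{x\in U_j\}.$$
Given $x_1,\dots,x_n$, the event $x\in U_j$ has probability $\mu(U_j)\ll a_j^3$. Hence (2) and (5) give
$$\operatorname{Var}V_{n+1}\le(n+1)\,\mathbb E(V_{n+1}-V_n)^2\ll n\sum_j\mathbb E\,a_j^9\ll m/n^2\ll n^{-5/3}.\qquad∎$$

## 4. The vertices

Almost surely the sample points are distinct and interior to $K$. For a finite set $Y$ of such points we use only the basic description of the disc-polygon $[Y]$: its vertices belong to $Y$, and it is the $r$-hull of its vertices. See [3] or [1, Section 2] for background.

**Lemma 3.** *For $r\ge R$ and $n\ge3$,*
$$\mathbb EN_n=n\,\mathbb E(1-V_{n-1}),\qquad \operatorname{Var}N_n\le\mathbb EN_n+n^2\operatorname{Var}V_{n-2}.$$

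*Proof.* Let $I_i$ be the indicator that $x_i$ is not a vertex of $K_n$, so that $N_n=n-\sum_iI_i$. We have $I_1=1$ exactly when $x_1\in[x_2,\dots,x_n]$. Thus $\mathbb EI_1=\mathbb EV_{n-1}$, which gives the first formula.

If $I_1=I_2=1$, then both $x_1$ and $x_2$ lie in $[x_3,\dots,x_n]$. Conditioning on $x_3,\dots,x_n$ gives $\mathbb E(I_1I_2)\le\mathbb E(V_{n-2}^2)$. Since $V_{n-1}\ge V_{n-2}$,
$$\operatorname{Cov}(I_1,I_2)\le\mathbb E(V_{n-2}^2)-(\mathbb EV_{n-1})^2\le\operatorname{Var}V_{n-2}.$$
Also $n\operatorname{Var}I_1\le n(1-\mathbb EI_1)=\mathbb EN_n$. Insert these two bounds into
$$\operatorname{Var}N_n=n\operatorname{Var}I_1+n(n-1)\operatorname{Cov}(I_1,I_2).\qquad∎$$

**Proof of Theorem 1.** The area bound is in Lemma 2. The variables $N_1$ and $N_2$ are almost surely constant. For $n\ge3$, Lemmas 2 and 3 give
$$\operatorname{Var}N_n\ll n\cdot n^{-2/3}+n^2\cdot n^{-5/3}\ll n^{1/3}.\qquad∎$$

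## 5. Supplement: the circle

**Theorem 2** (Fodor and Vígh [10, Theorem 4]). *If $K$ is an $r$-disc, then $\operatorname{Var}A(K_n)\ll n^{-2}$ and $\operatorname{Var}N_n\ll1$. For all large $n$, also $\operatorname{Var}N_n\gg1$.*

*Proof.* By scaling, take $r=1$ and $K=B(0,1)$.

*Upper bounds.* Let $T\le2$ be the largest value of $|w|$ for which $B(w,1)$ contains the sample. Then $K_n\supset\{y:|y|\le1-T\}$, so $1-V_n\le2T$.

Divide $K$ into six fixed sectors of angle $\pi/3$. Suppose $T>t>0$, and take $w$ attaining $T$. In the sector containing the direction $-w$ we have $\langle y,-w\rangle\ge|y||w|/2$, and hence $|y-w|\ge|y|+|w|/2$. The part of that sector where $|y|\ge1-t/2$ therefore contains no sample point. Its measure is $(t-t^2/4)/6\ge t/12$, so
$$\mathbb P(T>t)\le6e^{-nt/12}.$$
It follows that $\mathbb E(1-V_n)\ll n^{-1}$ and $\operatorname{Var}V_n\le\mathbb E(1-V_n)^2\ll n^{-2}$. Lemma 3 now gives $\mathbb EN_n\ll1$ and $\operatorname{Var}N_n\ll1$.

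*Lower bound.* As observed in [10], this follows at once from the limit $\mathbb EN_n\to\pi^2/2$ of [8], because $N_n$ is an integer. Here is a direct argument.

Fix an integer $k\ge1+\sup_n\mathbb EN_n$. It suffices to show that $\mathbb P(N_n\ge k)\gg1$ for large $n$. Fix disjoint closed arcs $J_1,\dots,J_k$ of $\partial K$ of positive length. Choose $0<\eta\le1/4$ such that $\langle u,v\rangle\le1-4\eta$ whenever $u$ and $v$ lie in different arcs.

Consider the event that the annulus $\{y\in K:|y|\ge1-(1+\eta)/n\}$ contains exactly $k$ sample points, one in each of the cells
$$\{(1-s)u:\ u\in J_i,\ 1/n\le s\le(1+\eta)/n\},\qquad i=1,\dots,k.$$
The annulus and the cells have measures $\asymp1/n$, so this event has probability $\gg1$ for large $n$.

On this event, let $x=(1-s)u$ be one of the $k$ points, and let $y=(1-s')v$ be any other sample point, with $|v|=1$ and $s'\le1$. Then
$$|y+su|^2=(1+s-s')^2-2s(1-s')(1-\langle u,v\rangle)<1.$$
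Indeed, if $y$ is outside the annulus, then $s'>s$. If $y$ is in the annulus, the expression is at most $1+3\eta/n-4\eta/n$.

Thus $B(-su,1)$ has $x$ on its boundary and all other sample points in its interior. A small shift of this disc excludes $x$ alone, so $x$ is a vertex. Hence $N_n\ge k$ on this event. ∎

## 6. Supplement: all dimensions

In $\mathbb R^d$, define $[Y]$ and $K_n$ using balls of radius $r$. As in [1], let $N_n$ be the number of sample points that do not lie in the $r$-hull of the others.

**Theorem 3.** *Let $d\ge2$, let $K\subset\mathbb R^d$ be a convex body satisfying (1) for some $0<\rho\le R$, and let $r>R$. Then*
$$\operatorname{Var}\operatorname{vol}(K_n)\ll n^{-\frac{d+3}{d+1}},\qquad \operatorname{Var}N_n\ll n^{\frac{d-1}{d+1}}.$$

*Proof.* In Lemma 1 the rectangle and triangle become a cylinder and a cone, so $t^3$ becomes $t^{d+1}$. Nothing else in that lemma changes.

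In Lemma 2 take $\varepsilon=n^{-1/(d+1)}$, and let $p_1,\dots,p_m$ be a maximal $\varepsilon$-separated subset of $\partial K$. The $\varepsilon$-neighbourhood of $\partial K$ has volume $\ll\varepsilon$, so $m\ll\varepsilon^{1-d}=n^{(d-1)/(d+1)}$. With $a_j^{d+1}$ in place of $a_j^3$, the same proof gives
$$\mathbb E(1-V_n)\ll m/n,\qquad \operatorname{Var}V_n\ll m/n^2.$$

To extend Lemma 3 we need one fact. If $Y\subset K$ is finite and $x\ne y$ are points of $K$ with $x\in[Y\cup\{y\}]$ and $y\in[Y\cup\{x\}]$, then $x,y\in[Y]$.

To prove it, let $\Omega$ be the convex set of centres of the $r$-balls containing $Y$. The hypothesis says that $\Omega\cap B(x,r)=\Omega\cap B(y,r)$. The centre $w_0$ of an $R$-ball containing $K$ is interior to both $\Omega$ and $B(x,r)$. If $x\notin[Y]$, then some $w\in\Omega$ lies outside $B(x,r)$, and the segment from $w_0$ to $w$ crosses $\partial B(x,r)$ at an interior point of $\Omega$. Near that point the balls $B(x,r)$ and $B(y,r)$ coincide, which forces $x=y$, a contradiction. So $x\in[Y]$, and likewise $y\in[Y]$.

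Lemma 3 therefore holds in $\mathbb R^d$, and it gives $\operatorname{Var}N_n\ll m$. ∎
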